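\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\overline m}
\newcommand{\omu}{\overline\mu}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\Tm}{T_{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[The sharp blow--up range]{The sharp blow--up range for the damped wave equation with hyperbolic dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the wave equation in a bounded $C^1$ open subset of $\R^N$, $N\ge2$, with a hyperbolic dynamical boundary condition. The damping and source terms are powers, with exponents $m,p$ in the interior and $\mu,q$ on the boundary. In the range where the problem is locally solvable and the energy is finite on the natural phase space, we prove that all weak solutions are global if and only if
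$$p\le\max\{2,m\}\qquad\text{and}\qquad q\le\max\{2,\mu,1+m/2\}.$$
If only one source is present and this condition fails, every solution with negative energy blows up. This removes the restriction $\mu<1+p/2$ from a theorem of Vitillaro, settles the case of a boundary source alone, and shows that interior damping can prevent the blow--up caused by a boundary source.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Presentation of the problem and literature overview}
This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u+P(u_t)=\gamma|u|^{p-2}u&\text{in }(0,\infty)\times\Omega,\\
u=0&\text{on }(0,\infty)\times\Gamma_0,\\
u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(u_t)=\delta|u|^{q-2}u&\text{on }(0,\infty)\times\Gamma_1,\\
u(0)=u_0,\quad u_t(0)=u_1&\text{in }\overline\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is bounded, open and of class $C^1$. Its boundary $\Gamma$ has outward normal $\nu$, surface measure $\sigma$ and Laplace--Beltrami operator $\Delta_\Gamma$. The set $\Gamma_1\subset\Gamma$ is nonempty and relatively open, $\Gamma_0=\Gamma\setminus\Gamma_1$, and $\sigma(\overline\Gamma_0\cap\overline\Gamma_1)=0$. For $N=2$ one may think of a membrane whose rim $\Gamma_1$ has its own mass and tension.

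For the Dirichlet problem, Georgiev and Todorova \cite{GT} showed that blow--up occurs exactly when a superlinear source grows faster than the damping; see also \cite{LS}. Less is known when source and damping act in different places. For an interior source of exponent $p$ and a Neumann condition with damping of exponent $\mu$, blow--up was proved in \cite{V0}, and then in the larger range $\mu<1+p/2$ in \cite{BL,FV}. That restriction was removed in dimension one, for long enough intervals, in \cite{FLZ}; see also \cite{LSL}.

The local and global existence theory for \eqref{P} is due to Vitillaro \cite{V1,V2}, who studied blow--up with nonlinear damping in \cite{V3}. To our knowledge his results are the best available for \eqref{P}. They leave a gap between the exponents giving global existence and those giving blow--up. We close this gap, and to do so we have to enlarge both ranges.

\subsection{The family of model problems}
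As in the main theorems of \cite{V3}, we take
$$P(v)=\alpha\big(a|v|^{\widetilde m-2}v+|v|^{m-2}v\big),\qquad
Q(v)=\beta\big(b|v|^{\widetilde\mu-2}v+|v|^{\mu-2}v\big),$$
where
\begin{equation}\label{H1}
a,b,\alpha,\beta,\gamma,\delta\ge0,\qquad1<\widetilde m\le m,\qquad1<\widetilde\mu\le\mu,\qquad p,q\ge2.
\end{equation}
The exponent of an absent term is immaterial, and \emph{we always set it equal to $2$}:
\begin{equation}\label{H2}
\begin{gathered}
\widetilde m=m=2\ \text{ if }\alpha=0,\qquad \widetilde\mu=\mu=2\ \text{ if }\beta=0,\\
p=2\ \text{ if }\gamma=0,\qquad q=2\ \text{ if }\delta=0.
\end{gathered}
\end{equation}
Let $\om=\max\{2,m\}$ and $\omu=\max\{2,\mu\}$, and let $r'$ denote the H\"older conjugate of $r$. The Sobolev exponents of $H^1(\Omega)$ and $H^1(\Gamma)$ are $r_\Omega=2N/(N-2)$ and $r_\Gamma=2(N-1)/(N-3)$, read as $\infty$ when $N=2$ and $N\le3$ respectively. We assume that
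\begin{equation}\label{H3}
p\le\min\{r_\Omega,\,1+r_\Omega/\om'\},\qquad q\le\min\{r_\Gamma,\,1+r_\Gamma/\omu'\}.
\end{equation}
In each minimum the first bound makes the energy finite, and the second comes from the definition of weak solutions in \cite{V2,V3}. Condition \eqref{H3} is void for $N=2$, and it holds in all the blow--up theorems of \cite{V3}. \emph{Conditions \eqref{H1}--\eqref{H3} are in force throughout the paper.}

The phase space is $\cH=H^1\times H^0$, where $H^0=L^2(\Omega)\times L^2(\Gamma_1)$ and
$$H^1=\{u\in H^1(\Omega):\ u_{|\Gamma}\in H^1(\Gamma),\ u_{|\Gamma}=0\text{ a.e. on }\Gamma_0\},$$
with their natural norms. We write $\|\cdot\|_r$ and $\|\cdot\|_{r,\Gamma}$ for the norms of $L^r(\Omega)$ and $L^r(\Gamma)$, functions on $\Gamma_1$ being extended by zero. For $U=(u,v)\in\cH$ we set
$$A(U)=\tfrac12\|v\|_{H^0}^2+\tfrac12\|\nabla u\|_2^2+\tfrac12\|\nabla_\Gamma u\|_{2,\Gamma}^2,\quad
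F(U)=\tfrac\gamma p\|u\|_p^p,\quad G(U)=\tfrac\delta q\|u\|_{q,\Gamma}^q.$$
The energy is $\cE=A-F-G$. Each $U_0=(u_0,u_1)\in\cH$ generates at least one maximal weak solution $u$, defined in some interval $[0,\Tm)$; see Definition~\ref{def} and Theorem~\ref{local}. Writing $U=(u,u')$, we say that $u$ \emph{blows up} if $\Tm<\infty$ and
\begin{equation}\label{BU}
\limsup_{t\to\Tm^-}\|U(t)\|_{\cH}=\limsup_{t\to\Tm^-}\big[F(U(t))+G(U(t))\big]=\infty.
\end{equation}
Solutions are known to be unique when
\begin{equation}\label{uniq}
p\le1+r_\Omega/2\ \text{ if }N\ge5,\qquad q\le1+r_\Gamma/2\ \text{ if }N\ge6.
\end{equation}
We do not assume \eqref{uniq}.

\subsection{Known results}
Under our conventions, Theorems 1.1--1.4 of \cite{V3}, the first two of which come from \cite{V2,V1}, give the following.

\begin{theorem}[\bf Vitillaro]\label{known}
If $p\le\om$ and $q\le\omu$, then \eqref{P} has a global weak solution for every $U_0\in\cH$. Every maximal weak solution with $\cE(U_0)<0$ blows up in each of these cases:
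\begin{itemize}
\item[(a)] $\gamma=0$, $q>2$, and $P$, $Q$ are linear;
\item[(b)] $\delta=0$, $p>\om$ and $\omu<1+p/2$;
\item[(c)] $p>\om$, $q>2$ and $\omu<\max\{q,1+p/2\}$.
\end{itemize}
\end{theorem}

Several cases are left open in \cite{V3}: a boundary source alone with nonlinear damping; an interior source alone with $\omu\ge1+p/2$; and, with two sources, those in which one source dominates its damping while (c) fails.

\subsection{Main results}
The threshold for the boundary source is not $\omu$ but
$$q_*=\max\{\omu,\ 1+\om/2\}.$$

\begin{theorem}[\bf The sharp alternative]\label{main1}
All maximal weak solutions of \eqref{P}, for all $U_0\in\cH$, are global if and only if
\begin{equation}\label{GE}
p\le\om\qquad\text{and}\qquad q\le q_*.
\end{equation}
If \eqref{GE} fails, there is a nonempty open set of data in $\cH$ for which every maximal weak solution blows up.
\end{theorem}

For example, let $N=3$, $\beta=\gamma=0<\alpha,\delta$ and $q=4$. There is no damping on the boundary, and yet all solutions are global as soon as $m\ge6$. For $m<6$ blow--up occurs. The next two results exhibit data which lead to blow--up.

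\begin{theorem}[\bf Blow--up with negative energy]\label{main2}
Assume one of the following:
\begin{itemize}
\item[(i)] $p>\om$, and either $q\le1+p/2$ (as happens when $\delta=0$) or $q>\omu$;
\item[(ii)] $\gamma=0$ and $q>q_*$.
\end{itemize}
Then every maximal weak solution with $\cE(U_0)<0$ blows up. If \eqref{uniq} holds, the upper limits in \eqref{BU} are limits.
\end{theorem}

\begin{theorem}[\bf Blow--up with one dominating source]\label{main3}
There is $L\ge1$, depending only on $\Omega$, $\Gamma_1$ and the parameters in \eqref{H1}, such that every maximal weak solution blows up in each of the following cases:
\begin{itemize}
\item[(i)] $p>\om$ and $F(U_0)>L\,[1+A(U_0)+G(U_0)]$;
\item[(ii)] $p\le\om$, $q>q_*$ and $G(U_0)>L\,[1+A(U_0)+F(U_0)]$.
\end{itemize}
If \eqref{uniq} holds, the upper limits in \eqref{BU} are limits.
\end{theorem}

Theorem~\ref{main2} contains (a)--(c) of Theorem~\ref{known}, since in case (c) either $q>\omu$ or $q\le\omu<1+p/2$. The subcase $q>\omu$ of (i) is already in \cite{V3} and is included for completeness. Table 1 compares the ranges.

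\begin{center}
\medskip
{\sc Table 1:} exponents for which blow--up occurs.\\ \smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Sources&Theorem~\ref{known}&Exact range\\ \hline
$\gamma=0<\delta$&$q>2$, linear damping&$q>q_*$\\ \hline
$\delta=0<\gamma$&$p>\om$, $\omu<1+p/2$&$p>\om$\\ \hline
$\gamma,\delta>0$&$p>\om$, $q>2$, $\omu<\max\{q,1+p/2\}$&$p>\om$ or $q>q_*$\\ \hline
\end{tabular}
\medskip
\end{center}

\begin{remark}
With a single source, negative energy suffices in the whole blow--up range. With two sources, in the cases covered by Theorem~\ref{main3} and not by Theorem~\ref{main2}, we do not decide whether it suffices. Our blow--up proofs use the boundary terms of the energy, so we claim nothing for Neumann conditions.
\end{remark}

As in \cite{GT,LS,V3}, we exploit the monotonicity of $-\cE$ and differentiate a product $(u',\phi)_{H^0}$. Those papers take $\phi=u$. We split $u=w+(u-w)$, where $w$ extends $u_{|\Gamma}$ to a layer whose thickness depends on the size of $u_{|\Gamma}$. (Nonlinear extensions of traces go back to Gagliardo \cite{Ga}.) For a boundary source we take $\phi=w$. For an interior source we take $\phi=u-w$, which does not see the boundary damping at all.

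The second choice produces the error term $\int_\Gamma|u|^{1+p/2}$, for which the trace inequality is exactly critical. The main step, Proposition~\ref{key}, shows that along solutions this term is of lower order. When $m\le2$ we use a Rellich multiplier, as in the theory of hidden regularity \cite{LLT} and in the one--dimensional work \cite{FLZ}. When $m>2$ that multiplier cannot be paired with the damping. We then rescale, in the spirit of \cite{GS}, and use it on an elliptic limit problem, as in \cite{EL}. Finally, the balance $m=2q-2$ behind $q_*$ has a known counterpart for heat equations with interior absorption and nonlinear boundary flux \cite{CFQ,RT}.

\subsection{Organization of the paper}
Section~\ref{s2} fixes coordinates and constructs the extension $w$. Section~\ref{s3} recalls weak solutions and derives the differential inequalities we need. The trace estimate is proved in Section~\ref{s4}, and global nonexistence in Section~\ref{s5}. Section~\ref{s6} treats global existence and completes the proofs of Theorems~\ref{main1}--\ref{main3}.

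\section{Background}\label{s2}

\subsection{Notation}
The letters $c,C$ denote positive constants which may change from line to line. Unless otherwise stated they depend only on $\Omega$, $\Gamma_1$ and the parameters, and not on the solution. Further dependence is shown by a subscript, as in $C_\eps$.

\subsection{Local coordinates}
We cover $\Gamma$ by finitely many open sets $\cC_j$ of the following form. After a rigid motion depending on $j$, and with $x=(x',x_N)$,
$$\cC_j=\{x:\ x'\in B_j,\ |s|<r_j\},\qquad\Omega\cap\cC_j=\cC_j\cap\{s>0\},\qquad s=x_N-\varphi_j(x').$$
Here $B_j\subset\R^{N-1}$ is an open cube of side $r_j$ and $\varphi_j\in C^1(\overline{B_j})$. All cubes have sides parallel to the axes. The map $x\mapsto(x',s)$ is a bi--Lipschitz $C^1$ diffeomorphism with Jacobian $1$. We fix $\eta_j\in C_c^\infty(\cC_j)$ with $\eta_j\ge0$ and $\sum_j\eta_j=1$ on $\Gamma$.

For a function $v$ on $\Gamma$ we write $v^{(j)}(x')=v(x',\varphi_j(x'))$. On $\Gamma\cap\cC_j$ the measures $d\sigma$ and $dx'$ are comparable, and so are $|\nabla_\Gamma v|$ and $|\nabla'v^{(j)}|$, where $\nabla'=\nabla_{x'}$. For $z\in W^{1,1}(\Omega)$ one has, in the coordinates of $\cC_j$,
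\begin{equation}\label{parts}
\int_{B_j}(\eta_jz)^{(j)}dx'=-\int_\Omega\eta_j\,\partial_Nz-\int_\Omega z\,\partial_N\eta_j.
\end{equation}
Taking $z=|v|^r$ and summing over $j$ gives the familiar inequality (compare \cite{FV})
\begin{equation}\label{trace}
\|v\|_{r,\Gamma}^r\le C_r\big(\|v\|_r^r+\|v\|_{2r-2}^{r-1}\|\nabla v\|_2\big),\qquad r\ge2,\quad v\in H^1(\Omega)\cap L^{2r-2}(\Omega).
\end{equation}

\subsection{A nonlinear extension of traces}

\begin{lemma}\label{lift}
Let $\kappa\in(2,\infty)$, $\kappa\le r_\Gamma$, and $\eps\in(0,1)$. There is a map $W:H^1\to H^1$ such that $W(v)=v$ on $\Gamma$ and
\begin{align}
\|\nabla W(v)\|_2^2&\le\eps^2\big(\|\nabla_\Gamma v\|_{2,\Gamma}^2+\|v\|_{\kappa,\Gamma}^\kappa\big)+C_{\kappa,\eps},\label{W1}\\
\|W(v)\|_{2\kappa-2}^{2\kappa-2}&\le C_{\kappa,\eps}\|v\|_{\kappa,\Gamma}^\kappa.\label{W2}
\end{align}
If $I$ is an interval and $u\in C(I;H^1)\cap C^1(I;H^0)$, then $w=W(u)$ lies in the same space and
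\begin{equation}\label{W3}
\|w_t\|_2\le\eps\|(u_{|\Gamma})_t\|_{2,\Gamma}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $\kappa$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For $h\in(0,1)$, $z\in\R$ and $s\ge0$ put
$$\omega(z)=h^{-1}+h(1+z^2)^{(\kappa-2)/2},\qquad\Theta(z,s)=z\,\chi(s\,\omega(z)).$$
Then $\Theta(z,0)=z$, and $\Theta(z,s)=0$ for $s\ge1/\omega(z)$. Since $|z\omega'(z)|\le(\kappa-2)\omega(z)$, we have $|\Theta|\le|z|$, $|\Theta_z|\le C$ and $|\Theta_s|\le C|z|\omega(z)$, with $C$ independent of $h$. As $\kappa>2$, it follows that
\begin{equation}\label{Theta}
\begin{gathered}
\int_0^\infty\Theta_z^2\,ds\le Ch,\qquad
\int_0^\infty|\Theta|^{2\kappa-2}ds\le\frac{|z|^{2\kappa-2}}{\omega(z)}\le\frac{|z|^\kappa}h,\\
\int_0^\infty(\Theta^2+\Theta_s^2)\,ds\le Cz^2\omega(z)\le Ch|z|^\kappa+C_h.
\end{gathered}
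\end{equation}
Define $W(v)=\sum_j\eta_j\,\Theta(v^{(j)}(x'),s)$, each term being written in its own coordinates. Its trace is $v_{|\Gamma}$. The gradient of the $j$-th term is
$$\Theta\nabla\eta_j+\eta_j\Theta_z\,(\nabla'v^{(j)},0)+\eta_j\Theta_s\nabla s,$$
and $w_t=\sum_j\eta_j\Theta_z\,\partial_tu^{(j)}$. Hence \eqref{Theta} gives \eqref{W1}--\eqref{W3} if $h=h(\eps)$ is small. The continuity in $t$ of $w$, $\nabla w$ and $w_t$, with values in $L^2(\Omega)$, follows from these formulas by dominated convergence, using \eqref{Theta}, the boundedness of $\Theta_z$ and the embedding $H^1(\Gamma)\hookrightarrow L^\kappa(\Gamma)$.
\end{proof}

\section{Preliminaries}\label{s3}

\subsection{Weak solutions}
By \cite[Lemma 3.3]{V3}, the notion of weak solution used in \cite{V2,V3} can be stated as follows. We denote both components of $u'\in H^0$ by $u_t$.

\begin{definition}\label{def}
Let $0<T\le\infty$, $\mathcal X=C([0,T);H^1)\cap C^1([0,T);H^0)$ and
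$$\mathcal Y=L^{\om}_{\rm loc}([0,T);L^{\om}(\Omega))\times L^{\omu}_{\rm loc}([0,T);L^{\omu}(\Gamma_1)).$$
A \emph{weak solution} of \eqref{P} in $[0,T)$ is a function $u\in\mathcal X$, with $u'\in\mathcal Y$ and $U(0)=U_0$, such that for every $\phi\in\mathcal X\cap\mathcal Y$ the function $(u',\phi)_{H^0}$ is locally absolutely continuous in $[0,T)$ and, a.e.,
\begin{equation}\label{weak}
\begin{aligned}
\frac d{dt}(u',\phi)_{H^0}={}&(u',\phi')_{H^0}-\int_\Omega\nabla u\cdot\nabla\phi-\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma\phi\\
&+\int_\Omega\big(\gamma|u|^{p-2}u-P(u_t)\big)\phi+\int_\Gamma\big(\delta|u|^{q-2}u-Q(u_t)\big)\phi.
\end{aligned}
\end{equation}
It is \emph{global} when $T=\infty$, and \emph{maximal} when it cannot be extended.
\end{definition}

Along a weak solution we regard $A,F,G$ as functions of $t$, and we set
$$K=F+G-A,\qquad S=1+A+F+G,\qquad D=\int_\Omega P(u_t)u_t+\int_\Gamma Q(u_t)u_t.$$
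By the energy identity \cite[Lemma 3.3]{V3}, $K=-\cE(U)$ is locally absolutely continuous and
\begin{equation}\label{energy}
K'=D\ge0.
\end{equation}

We record four simple facts. First, the trace theorem (if $\gamma>0$) or Friedrichs' inequality (if $\delta>0$) gives
\begin{equation}\label{norm}
\|U\|_{\cH}^2\le CS\qquad\text{when }(\gamma,\delta)\ne(0,0).
\end{equation}

Second, $|P(v)|^{m'}\le C(1+P(v)v)$, and similarly for $Q$. So, by the H\"older and Young inequalities, for every $\eps>0$
\begin{equation}\label{damp}
\begin{aligned}
\int_\Omega|P(u_t)\phi|&\le\eps\|\phi\|_r^r+C_{r,\eps}(1+D)^{r'/m'}&&\text{if }r>\om,\\
\int_\Gamma|Q(u_t)\phi|&\le\eps\|\phi\|_{r,\Gamma}^r+C_{r,\eps}(1+D)^{r'/\mu'}&&\text{if }r>\omu.
\end{aligned}
\end{equation}
Both exponents of $1+D$ are less than $1$.

Third, if $p\le\om$ then $u\in W^{1,p}_{\rm loc}([0,T);L^p(\Omega))$. Hence $F$ is locally absolutely continuous and $|F'|\le\gamma\|u\|_p^{p-1}\|u_t\|_p$. Here $\|u_t\|_p^p\le2S$ if $p=2$. If $p>2$ then $\alpha>0$ and $p\le m$, so $\|u_t\|_p^p\le C(1+D)$. The same reasoning applies to $G$, and Young's inequality gives
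\begin{equation}\label{FG}
|F'|\le\tfrac14D+CS\ \text{ if }p\le\om,\qquad|G'|\le\tfrac14D+CS\ \text{ if }q\le\omu.
\end{equation}

Fourth, let $p>\om$, so that $\gamma>0$. From $\om<1+r_\Omega/\om'$ we get $\om<r_\Omega$, and then \eqref{H3} yields
\begin{equation}\label{sub}
p<r_\Omega,\qquad 2<1+p/2<1+r_\Omega/2\le r_\Gamma.
\end{equation}
We define
$$R=\|u\|_{1+p/2,\Gamma}^{1+p/2}\ \text{ if }p>\om,\qquad R=0\ \text{ if }p\le\om.$$
By \eqref{trace} we always have $R\le CS$.

\subsection{Three differential inequalities}

\begin{lemma}\label{virial}
There are $c,C>0$ and $\theta\in(0,1)$ with the following property. In each case below, for every weak solution there is a locally absolutely continuous function $V$ with $|V|\le CS^\theta$ which satisfies a.e. the stated inequality.
\begin{itemize}
\item[(i)] If $p>\om$, then $V'\ge cS+\frac{p+2}2(K-2G)-C[R+(1+D)^\theta]$.
\item[(ii)] If $p\le\om$ and $q>q_*$, then $V'\ge cS+\frac{q+2}2(K-2F)-C(1+D)^\theta$.
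\item[(iii)] If $p>\om$ and $q>\omu$, then $V'\ge cS+\frac{\min\{p,q\}+2}2K-C(1+D)^\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $S\ge1$ and $1+D\ge1$, we may increase $\theta<1$ whenever needed. We shall use the identity
\begin{equation}\label{alg}
rX-2Z=\tfrac{r-2}2(X+Z)+\tfrac{r+2}2(X-Z).
\end{equation}
Let $w=W(u)$ be given by Lemma~\ref{lift}, with $\kappa=1+p/2$ in case (i) and $\kappa=q$ in case (ii). In both cases $\|u\|_{\kappa,\Gamma}^\kappa\le CS$. So \eqref{W1} and \eqref{W3} give
\begin{equation}\label{cross}
\int_\Omega|u_tw_t|+\int_\Omega|\nabla u\cdot\nabla w|\le C\eps S+C_\eps.
\end{equation}

(i) Here $2\kappa-2=p$, so $\|w\|_p^p\le C_\eps R$ by \eqref{W2}. The function $\phi=u-w$ vanishes on $\Gamma$ and satisfies $\|\phi\|_p^p\le C_\eps S$. Hence $\phi\in\mathcal X\cap\mathcal Y$, and $V=(u',\phi)_{H^0}$ satisfies $|V|\le C_\eps S^{1/2+1/p}$. By \eqref{weak},
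$$V'=\|u_t\|_2^2-\|\nabla u\|_2^2+pF+\int_\Omega\big(\nabla u\cdot\nabla w-u_tw_t-\gamma|u|^{p-2}uw-P(u_t)\phi\big).$$
Young's inequality gives $\gamma\int_\Omega|u|^{p-1}|w|\le\eps S+C_\eps R$. Together with \eqref{cross}, and with \eqref{damp} for $r=p$ and a sufficiently small parameter, this yields
$$V'\ge pF-2(A+G)-C\eps S-C_\eps[R+(1+D)^\theta].$$
Apply \eqref{alg} with $r=p$, $X=F$, $Z=A+G$, and fix $\eps$ small.

(ii) Now $\|w\|_{2q-2}^{2q-2}\le C_\eps S$, with $2q-2>\om\ge p$ and $q>\omu$. Hence $w\in\mathcal X\cap\mathcal Y$, and $V=(u',w)_{H^0}$ satisfies $|V|\le C_\eps S^{1/2+1/q}$. By \eqref{weak},
\begin{align*}
V'={}&\|u_t\|_{2,\Gamma}^2-\|\nabla_\Gamma u\|_{2,\Gamma}^2+qG-\int_\Gamma Q(u_t)u\\
&+\int_\Omega\big(u_tw_t-\nabla u\cdot\nabla w+\gamma|u|^{p-2}uw-P(u_t)w\big).
\end{align*}
Since $p<2q-2$, we have $\gamma\int_\Omega|u|^{p-1}|w|\le C_\eps S^{1/p'+1/(2q-2)}\le\eps S+C_\eps$. We use \eqref{cross}, and \eqref{damp} with $r=2q-2$ in $\Omega$ and $r=q$ on $\Gamma$, to get
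$$V'\ge qG-2(A+F)-C\eps S-C_\eps(1+D)^\theta.$$
Apply \eqref{alg} with $r=q$, $X=G$, $Z=A+F$, and fix $\eps$ small.

(iii) This is the classical choice $V=(u',u)_{H^0}$. With $r=\min\{p,q\}>2$ we have $|V|\le CS^{1/2+1/r}$. By \eqref{weak} and \eqref{damp}, $V'\ge r(F+G)-2A-\eps S-C_\eps(1+D)^\theta$. Apply \eqref{alg} with $X=F+G$, $Z=A$, and fix $\eps$ small.
\end{proof}

\subsection{An elementary result}
We shall use twice the iteration lemma of Giaquinta and Giusti \cite{GG}, in the following form.

\begin{lemma}\label{iter}
Let $k,M>0$ and let $f\ge0$ be bounded on $[y_0,y_1]$. If $f(y)\le\frac12f(z)+M(z-y)^{-k}$ whenever $y_0\le y<z\le y_1$, then $f(y_0)\le C_kM(y_1-y_0)^{-k}$.
\end{lemma}

\begin{proof}
Let $\tau=(3/4)^{1/k}$ and $z_i=y_1-\tau^i(y_1-y_0)$. By induction,
$$f(y_0)\le2^{-n}f(z_n)+M(1-\tau)^{-k}(y_1-y_0)^{-k}\sum_{i<n}(2/3)^i.$$
Now let $n\to\infty$.
\end{proof}

\section{A trace estimate with interior source}\label{s4}

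In this section $p>\om$ and $\kappa=1+p/2$, so that $\kappa<p$ and $R=\|u\|_{\kappa,\Gamma}^\kappa$. We show that, on average in time, the constant in $R\le CS$ can be made arbitrarily small.

\begin{proposition}\label{key}
There are $k>0$ and $\vartheta\in(0,1)$ such that for every $\eps>0$ there is $C_\eps$ with the following property. If $u$ is a weak solution in $[0,T)$, $0\le t_1<t_2<T$ and $0<2\rho<t_2-t_1\le1$, then
\begin{equation}\label{keyineq}
\int_{t_1+\rho}^{t_2-\rho}R\le\eps\int_{t_1}^{t_2}S+C_\eps\,\rho^{-k}\Big(1+\int_{t_1}^{t_2}D\Big)^\vartheta.
\end{equation}
\end{proposition}

\subsection{The case $m\le2$}
Since $\Gamma$ is only $C^1$, we use a one--sided form of the Rellich identity.

\begin{lemma}\label{rellich}
If $v\in H^1$ and $\Delta v\in L^2(\Omega)$ then, in the coordinates of $\cC_j$,
$$\int_\Omega\eta_j\,\Delta v\,\partial_Nv\le C\big(\|\nabla v\|_2^2+\|\nabla_\Gamma v\|_{2,\Gamma}^2\big).$$
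\end{lemma}

\begin{proof}
All integrals below are over $\Omega\cap\cC_j$. For small $h>0$ let $v^h(x)=v(x',x_N-h)$ if $s>h$, and $v^h(x)=v^{(j)}(x')$ if $0<s\le h$. Then $v^h\in H^1(\Omega\cap\cC_j)$ has the same trace on $\Gamma\cap\cC_j$ as $v$, so $\eta_j(v-v^h)\in H^1_0(\Omega)$. Extending $\partial_Nv$ by zero to $s<0$, we have
$$\frac{v-v^h}h(x)=\frac1h\int_0^h\partial_Nv(x',x_N-\tau)\,d\tau.$$
So this quotient has $L^2$ norm at most $\|\nabla v\|_2$, and it tends to $\partial_Nv$ in $L^2$ as $h\to0$. Next,
\begin{align*}
\int\eta_j\Delta v\,(v-v^h)&=\int\eta_j\nabla v\cdot(\nabla v^h-\nabla v)-\int(v-v^h)\nabla v\cdot\nabla\eta_j\\
&\le\frac12\int\eta_j\big(|\nabla v^h|^2-|\nabla v|^2\big)+Ch\|\nabla v\|_2^2.
\end{align*}
Treating the regions $s>h$ and $s\le h$ separately, we get
\begin{align*}
\int\eta_j|\nabla v^h|^2&\le\int\eta_j(x',x_N+h)|\nabla v|^2+Ch\|\nabla_\Gamma v\|_{2,\Gamma}^2\\
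&\le\int\eta_j|\nabla v|^2+Ch\big(\|\nabla v\|_2^2+\|\nabla_\Gamma v\|_{2,\Gamma}^2\big).
\end{align*}
Combine the two estimates, divide by $h$ and let $h\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} when $m\le2$]
By \eqref{H3} we have $2p-2\le r_\Omega$. Also $\|P(u_t)\|_2^2\le CS$. So $g=\gamma|u|^{p-2}u-P(u_t)$ belongs to $L^\infty(t_1,t_2;L^2(\Omega))$. Take $\zeta\in C_c^1(t_1,t_2)$ with $0\le\zeta\le1$, $\zeta=1$ on $[t_1+\rho,t_2-\rho]$ and $|\zeta'|\le2/\rho$.

Let $u^n,g^n$ be mollifications of $u,g$ in time. Near the support of $\zeta$, for large $n$, the function $u^n$ is smooth with values in $H^1$ and $\Delta u^n=u^n_{tt}-g^n$. Lemma~\ref{rellich} gives
$$-\iint\zeta\eta_jg^n\partial_Nu^n\le C\int\zeta\big(\|\nabla u^n\|_2^2+\|\nabla_\Gamma u^n\|_{2,\Gamma}^2\big)-\iint\zeta\eta_ju^n_{tt}\partial_Nu^n,$$
where double integrals are over $(t_1,t_2)\times\Omega$. We integrate by parts in $t$ and use \eqref{parts} with $z=(u_t^n)^2\ge0$ to get
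$$-\iint\zeta\eta_ju^n_{tt}\partial_Nu^n\le\iint\zeta'\eta_ju^n_t\partial_Nu^n-\frac12\iint\zeta\,(u^n_t)^2\partial_N\eta_j.$$
Letting $n\to\infty$, and using $\|P(u_t)\|_2\|\nabla u\|_2\le CS$, we obtain
$$-\frac\gamma p\iint\zeta\eta_j\,\partial_N(|u|^p)\le\frac C\rho\int_{t_1}^{t_2}S.$$
Now apply \eqref{parts} to $z=|u|^p\in W^{1,1}(\Omega)$ and sum over $j$. This gives
$$\int_{t_1+\rho}^{t_2-\rho}\|u\|_{p,\Gamma}^p\le\frac C\rho\int_{t_1}^{t_2}S.$$
Since $|u|^\kappa\le\eps\rho|u|^p+C_\eps\rho^{-\kappa/(p-\kappa)}$ for every $\eps>0$, \eqref{keyineq} follows.
\end{proof}

\subsection{The case $m>2$}
Now $\alpha>0$ and $2<m<p<r_\Omega$. We set
$$\lambda=\frac2{p-2},\qquad\xi=\lambda p-N.$$
The inequality $p<r_\Omega$ says exactly that $\xi>0$. We also note that
\begin{equation}\label{scal}
\lambda+1=\lambda p/2,\qquad\lambda+2=\lambda(p-1),\qquad\lambda\kappa-(N-1)=\xi.
\end{equation}
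Since $2<m<p$, we can fix $\vartheta\in(0,1)$ so close to $1$ that
\begin{equation}\label{vartheta}
\vartheta p>p-1,\qquad\vartheta^2m>m-1,\qquad\vartheta m>2,\qquad\vartheta m>(m-1)p'.
\end{equation}
In particular $2\vartheta>1$. With a weak solution we associate the density
$$e=|\nabla u|^2+|u|^p+|u_t|^{\vartheta m}.$$
For a cube $B\subset B_j$ of side $\ell=\ell(B)$, let $\widehat B=\{x:\ x'\in B,\ 0<s<\ell\}\subset\Omega$.

\begin{lemma}\label{box}
There is $C_*>0$ such that for every $\Lambda\ge1$ there is $\ell_\Lambda>0$ with the following property. Let $u$ be a weak solution in $[0,T)$, let $B\subset B_j$ be a cube of side $\ell\le\ell_\Lambda$, and let $0\le t<t+\ell<T$. If
\begin{equation}\label{light}
\int_{\widehat B}\Big[e(t,x)+\Big(\frac1\ell\int_t^{t+\ell}e(\tau,x)^\vartheta d\tau\Big)^{1/\vartheta}\Big]dx+\int_B|\nabla'u^{(j)}(t)|^2dx'\le\Lambda\ell^{-\xi},
\end{equation}
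then
\begin{equation}\label{gain}
\int_B|u^{(j)}(t)|^\kappa dx'\le C_*\Lambda^{\kappa/p}\ell^{-\xi}.
\end{equation}
\end{lemma}

\begin{proof}
The constant $C_*$ is specified in Step 3. Suppose that the claim fails for some $\Lambda$. Then, for some $j$, there are solutions $u_n$, times $t_n$ and cubes $x_n'+\ell_n(0,1)^{N-1}\subset B_j$, with $\ell_n\to0$, which satisfy \eqref{light} but not \eqref{gain}. We may assume that $x_n'\to x'_\infty\in\overline{B_j}$.

\emph{Step 1: rescaling.} Let $\Pi=(0,1)^N$, $\Pi_0=(0,1)^{N-1}\times\{0\}$ and $\Sigma=(0,1)\times\Pi$. For $\tau\in[0,1]$ and $y\in\Pi$ put
$$\Phi_n(\tau,y)=\big(t_n+\ell_n\tau,\ x_n'+\ell_ny',\ \varphi_j(x_n'+\ell_ny')+\ell_ny_N\big),$$
and set $v_n=\ell_n^\lambda\,u_n\circ\Phi_n$ and $z_n=(\partial_tu_n)\circ\Phi_n$. Define symmetric matrices $\cM_n(y)$ by
$$\cM_n(y)X\cdot X=|X'-X_N\nabla'\varphi_j(x_n'+\ell_ny')|^2+X_N^2,\qquad X\in\R^N.$$
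They converge uniformly to a constant matrix $\cM$. The eigenvalues of all these matrices lie between two positive constants depending only on $\Omega$. By \eqref{weak} and \eqref{scal},
\begin{equation}\label{resc}
\partial_\tau^2v_n-\operatorname{div}(\cM_n\nabla v_n)+\ell_n^{\lambda(p-1)}P(z_n)=\gamma|v_n|^{p-2}v_n\quad\text{in }\mathcal D'(\Sigma).
\end{equation}
The density of $u_n$, composed with $\Phi_n$ and multiplied by $\ell_n^{\lambda p}$, is
$$e_n=\cM_n\nabla v_n\cdot\nabla v_n+|v_n|^p+\ell_n^{\lambda p}|z_n|^{\vartheta m}.$$
From \eqref{light}, using Jensen's inequality for the second bound, we get
\begin{equation}\label{bounds}
\int_\Pi e_n(0,y)\,dy\le\Lambda,\qquad\int_\Sigma e_n^\vartheta\le\Lambda^\vartheta,\qquad\int_{\Pi_0}|\nabla'v_n(0)|^2\le\Lambda\ell_n.
\end{equation}
The failure of \eqref{gain} reads
\begin{equation}\label{fail}
\int_{\Pi_0}|v_n(0)|^\kappa>C_*\Lambda^{\kappa/p}.
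\end{equation}

\emph{Step 2: the limit is stationary.} By \eqref{bounds}, $\|z_n\|_{L^{\vartheta^2m}(\Sigma)}\le C_\Lambda\ell_n^{-\lambda p/(\vartheta m)}$. Moreover $\partial_\tau v_n=\ell_n^{\lambda p/2}z_n$ and $|P(z)|\le C(1+|z|^{m-1})$. So \eqref{vartheta} gives
\begin{align*}
\|\partial_\tau v_n\|_{L^1(\Sigma)}&\le C_\Lambda\,\ell_n^{\lambda p\left(\frac12-\frac1{\vartheta m}\right)}\to0,\\
\ell_n^{\lambda(p-1)}\|P(z_n)\|_{L^1(\Sigma)}&\le C_\Lambda\,\ell_n^{\lambda p\left(\frac1{p'}-\frac{m-1}{\vartheta m}\right)}\to0.
\end{align*}
Along a subsequence, $v_n(0)$ converges weakly in $H^1(\Pi)$, and strongly in $L^2(\Pi)$, to some $v$. We have
\begin{equation}\label{vbound}
\int_\Pi\big(|\nabla v|^2+|v|^p\big)\le C\Lambda,
\end{equation}
with $C$ independent of $\Lambda$. By \eqref{sub}, $\kappa$ is below the critical trace exponent $1+r_\Omega/2$, so the traces converge strongly in $L^\kappa(\Pi_0)$. By \eqref{bounds} and \eqref{fail}, the trace of $v$ on $\Pi_0$ is a constant $v_*$, and
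\begin{equation}\label{vstar}
|v_*|^\kappa\ge C_*\Lambda^{\kappa/p}.
\end{equation}

Regard $v$ as a function on $\Sigma$ independent of $\tau$. Since $\partial_\tau v_n\to0$ in $L^1(\Sigma)$, we have $v_n\to v$ in $L^1(\Sigma)$. By \eqref{bounds}, $v_n$ is bounded in $L^{\vartheta p}(\Sigma)$ and $\nabla v_n$ is bounded in $L^{2\vartheta}(\Sigma)$. Hence $v_n\to v$ in $L^{p-1}(\Sigma)$ and $\nabla v_n\rightharpoonup\nabla v$ in $L^{2\vartheta}(\Sigma)$. Passing to the limit in \eqref{resc}, we find
\begin{equation}\label{ell}
-\operatorname{div}(\cM\nabla v)=\gamma|v|^{p-2}v\ \text{ in }\Pi,\qquad v=v_*\ \text{ on }\Pi_0.
\end{equation}

\emph{Step 3: the boundary value is not large.} In \eqref{ell} the coefficients are constant, $\Pi_0$ is flat and $p<r_\Omega$. The usual bootstrap with local $W^{2,r}$ and Schauder estimates \cite[Chapters 6 and 9]{GiT} therefore gives $v\in C^2(\Pi\cup\Pi_0)$. Fix, once and for all, $\psi\in C_c^\infty(\Pi\cup\Pi_0)$ with $\psi\ge0$ and $\int_{\Pi_0}\psi=1$. Multiply \eqref{ell} by $\psi\,\partial_Nv$ and integrate by parts. Since $\nabla'v=0$ on $\Pi_0$, we obtain
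\begin{multline*}
\frac\gamma p|v_*|^p+\frac12\int_{\Pi_0}\psi\,\cM_{NN}(\partial_Nv)^2\\
=\int_\Pi\Big[\Big(\frac12\cM\nabla v\cdot\nabla v-\frac\gamma p|v|^p\Big)\partial_N\psi-\partial_Nv\;\cM\nabla v\cdot\nabla\psi\Big].
\end{multline*}
By \eqref{vbound} it follows that $|v_*|^p\le C_0\Lambda$, where $C_0$ depends only on $\Omega$, $p$ and $\gamma$. With $C_*=2C_0^{\kappa/p}$ this contradicts \eqref{vstar}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} when $m>2$]
For $t\in(t_1,t_2)$ set
$$e^*(t,x)=e(t,x)+\sup_{0<\ell<t_2-t}\Big(\frac1\ell\int_t^{t+\ell}e(\tau,x)^\vartheta d\tau\Big)^{1/\vartheta}.$$
Fix $j$, and for cubes $B\subset B_j$ set
$$\mathfrak e_t(B)=\int_{\widehat B}e^*(t,x)\,dx+\int_B|\nabla'u^{(j)}(t)|^2dx'.$$
For a.e. $x$ we apply the Hardy--Littlewood maximal theorem in $L^{1/\vartheta}(t_1,t_2)$ to $e(\cdot,x)^\vartheta$. It gives $\iint e^*\le C\iint e$ over $(t_1,t_2)\times\Omega$. Since $\alpha\|u_t\|_m^m\le D$, H\"older's inequality then yields
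\begin{equation}\label{max}
\int_{t_1}^{t_2}\mathfrak e_t(B_j)\,dt\le C\int_{t_1}^{t_2}S+C\Big(\int_{t_1}^{t_2}D\Big)^\vartheta.
\end{equation}

Let $\Lambda\ge1$. Let $\ell_0$ be the largest number $2^{-i}r_j$, $i=0,1,\dots$, not exceeding $\min\{\ell_\Lambda,\rho\}$. Then $\ell_0\ge c_\Lambda\rho$. Fix $t\in(t_1,t_2-\rho)$ with $\mathfrak e_t(B_j)<\infty$. A dyadic subcube $B$ of $B_j$ with $\ell(B)\le\ell_0$ will be called \emph{heavy} if $\mathfrak e_t(B)>\Lambda\ell(B)^{-\xi}$, and \emph{light} otherwise. Light cubes satisfy \eqref{light}, hence \eqref{gain}.

Since $\xi>0$, there are only finitely many heavy cubes. So each of them contains a minimal heavy cube. The minimal ones are pairwise disjoint, and so are their boxes $\widehat B$. The sum of $\ell^{-\xi}$ over a cube $B$ and all its dyadic ancestors is at most $(1-2^{-\xi})^{-1}\ell(B)^{-\xi}$. Therefore
\begin{equation}\label{heavy}
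\sum_{B\text{ heavy}}\ell(B)^{-\xi}\le C\sum_{B\text{ minimal heavy}}\ell(B)^{-\xi}\le\frac C\Lambda\,\mathfrak e_t(B_j).
\end{equation}
Start from the dyadic cubes of side $\ell_0$, and keep subdividing those which are heavy. Up to a null set, this splits $B_j$ into finitely many light cubes. Each of them has side $\ell_0$ or is one of the $2^{N-1}$ children of a heavy cube. Summing \eqref{gain} over them and using \eqref{heavy}, we get
$$\int_{B_j}|u^{(j)}(t)|^\kappa dx'\le C\Lambda^{\kappa/p}\ell_0^{\,1-N-\xi}+C\Lambda^{\kappa/p-1}\mathfrak e_t(B_j),$$
with $C$ independent of $\Lambda$. Integrate over $(t_1+\rho,t_2-\rho)$, use \eqref{max} and sum over $j$. As $\kappa<p$, a large $\Lambda=\Lambda(\eps)$ gives \eqref{keyineq} with $k=N-1+\xi$.
\end{proof}

\section{Global nonexistence}\label{s5}

\subsection{A priori bounds}
Proposition~\ref{key} holds only in integrated form. For this reason the next lemma replaces the differential inequality for a Lyapunov functional used in \cite{GT,V3}.

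\begin{lemma}\label{apriori}
Let $M\ge1$ and $\theta\in(0,1)$. There are $C,k>0$ and $\theta_1\in(0,1)$, depending also on $M$ and $\theta$, with the following property. Let $u$ be a weak solution in $[0,T)$, let $I\subset[0,T)$ be a compact interval of length $|I|\in(0,1]$, and let $V$ be absolutely continuous on $I$, with
\begin{equation}\label{hypV}
|V|\le MS^\theta,\qquad V'\ge M^{-1}S-M[R+(1+D)^\theta]\quad\text{a.e. in }I.
\end{equation}
\begin{itemize}
\item[(i)] Whenever $h>0$ and $[t-h,t+h]\subset I$,
$$\int_{t-h/2}^{t+h/2}S\le Ch^{-k}\Big(1+\int_{t-h}^{t+h}D\Big)^{\theta_1}.$$
\item[(ii)] If $Y$ is absolutely continuous on $I$, with $1\le Y\le MS$ and $D\le MY'$ a.e., then $Y(\min I)\le C|I|^{-(k+1)/(1-\theta_1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $[t_1,t_2]\subset I$ and $0<2\rho<t_2-t_1$. Take a Lipschitz function $\zeta$ with values in $[0,1]$ and $|\zeta'|\le2/\rho$, equal to $1$ on $[t_1+\rho,t_2-\rho]$ and to $0$ outside $[t_1+\rho/2,t_2-\rho/2]$. Multiplying the second inequality in \eqref{hypV} by $M\zeta$ and integrating by parts, we get
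$$\int_{t_1+\rho}^{t_2-\rho}S\le\frac{2M^2}\rho\int_{t_1}^{t_2}S^\theta+M^2\int_{t_1+\rho/2}^{t_2-\rho/2}R+M^2\int_{t_1}^{t_2}(1+D)^\theta.$$
In the first term use $2M^2\rho^{-1}S^\theta\le\frac14S+C\rho^{-1/(1-\theta)}$. The second term vanishes if $p\le\om$; otherwise use Proposition~\ref{key} with $\eps=1/(4M^2)$. In the third use H\"older's inequality. For suitable $k>0$ and $\theta_1\in(0,1)$ we obtain
$$\int_{t_1+\rho}^{t_2-\rho}S\le\frac12\int_{t_1}^{t_2}S+C\rho^{-k}\Big(1+\int_{t_1}^{t_2}D\Big)^{\theta_1}.$$
Now apply Lemma~\ref{iter} to $f(y)=\int_{t-y}^{t+y}S$ on $[h/2,h]$.

(ii) The function $Y$ is nondecreasing. For $y<z$ in $I$ we have $1+\int_y^zD\le MY(z)$, and $S\ge Y(y)/M$ on $[y,z]$. So (i) and Young's inequality give
$$Y(y)\le C(z-y)^{-k-1}Y(z)^{\theta_1}\le\tfrac12Y(z)+C(z-y)^{-(k+1)/(1-\theta_1)}.$$
Apply Lemma~\ref{iter} again.
\end{proof}

\subsection{Negative energy}

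\begin{theorem}\label{non1}
Assume (i) or (ii) of Theorem~\ref{main2}. If $\cE(U_0)<0$, then \eqref{P} has no global weak solution.
\end{theorem}

\begin{proof}
Suppose that $u$ is one. By \eqref{energy}, $K\ge K(0)>0$.

\emph{Step 1: the total dissipation is finite.} There is a function $V$ satisfying \eqref{hypV} on all of $[0,\infty)$, with fixed $M$ and $\theta$. If $p>\om$ and $q\le1+p/2$, this follows from Lemma~\ref{virial}(i), because $G\le C(1+R)$. If $p>\om$ and $q>\omu$, it follows from Lemma~\ref{virial}(iii). If $\gamma=0$ and $q>q_*$, it follows from Lemma~\ref{virial}(ii), because $p=2$ and $F=0$.

Whenever $K(t)\ge1$, Lemma~\ref{apriori}(ii) with $Y=K$ and $I=[t,t+1]$ gives $K(t)\le C$. Thus $K$ is bounded, and $D\in L^1(0,\infty)$. By Lemma~\ref{apriori}(i) there are then times $t_n\in[n,n+1]$ such that
\begin{equation}\label{tn}
\sup_nS(t_n)<\infty.
\end{equation}

\emph{Step 2: a coercive multiplier.} From now on constants may depend on $u$. We claim that
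\begin{equation}\label{coer}
pF+qG-2A=2K+(p-2)F+(q-2)G\ge c_0S
\end{equation}
for some $c_0>0$. Since $A\le F+G$ and $K\ge K(0)>0$, this is clear if every source which is present has exponent greater than $2$. The only other case is $p>2=q$, $\delta>0$. There \eqref{trace} with $r=2$ gives $G\le\frac12A+C(1+F)$. Hence $A+G\le C(1+F)$, and \eqref{coer} follows again.

The trace of $u_0$ need not belong to $L^{\omu}(\Gamma)$, so $u$ may not be an admissible test function. For $l>0$ let $z=u_0-\max\{-l,\min\{u_0,l\}\}$. Then $z\in H^1$, and $z\to0$ in $H^1$ as $l\to\infty$. Put $\phi=u-z$. Since $\phi(0)$ is bounded and $\phi'=u'\in\mathcal Y$, we have $\phi\in\mathcal X\cap\mathcal Y$. By \eqref{H3}, the contribution of $z$ to the gradient and source terms in \eqref{weak} is at most $C\|z\|_{H^1}S$ in absolute value. Fixing $l$ large and using \eqref{coer} and $S\ge1$, we get
\begin{equation}\label{lin}
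\frac d{dt}(u',\phi)_{H^0}\ge\frac{c_0}2-J,\qquad J=\int_\Omega|P(u_t)\phi|+\int_\Gamma|Q(u_t)\phi|.
\end{equation}

\emph{Step 3: $\int_0^TJ=o(T)$ as $T\to\infty$.} The function $J$ is a sum of at most four terms $c\int|u_t|^{r-1}|\phi|$, with $c>0$ and $r\in\{\widetilde m,m,\widetilde\mu,\mu\}$, each integral being over $\Omega$ or $\Gamma$. Consider one of them, and let $g(t)$ be the $L^r$ norm of $u_t(t)$ on the relevant set. Since $cg^r\le D$, we have $g\in L^r(0,\infty)$. For $0<T_1<T$,
$$\sup_{[0,T]}\|\phi\|_{L^r}\le\|\phi(0)\|_{L^r}+\int_0^{T_1}g+T^{1/r'}\|g\|_{L^r(T_1,\infty)}.$$
As $T_1$ is arbitrary, the left side is $o(T^{1/r'})$. Also $\int_0^Tg^{r-1}\le CT^{1/r}$. Hence $\int_0^Tg^{r-1}\|\phi\|_{L^r}=o(T)$, and the claim follows from H\"older's inequality.

Integrating \eqref{lin}, we conclude that $(u',\phi)_{H^0}\to\infty$ as $t\to\infty$. But $|(u',\phi)_{H^0}|\le CS$ by \eqref{norm}, which contradicts \eqref{tn}.
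\end{proof}

\subsection{One dominating source}

\begin{theorem}\label{non2}
There is $L\ge1$, independent of the data, such that \eqref{P} has no global weak solution in cases (i) and (ii) of Theorem~\ref{main3}.
\end{theorem}

\begin{proof}
Suppose that $u$ is a global weak solution. No constant in this proof depends on $u$ or on $L$.

(i) We have $K\ge K(0)\ge L(1+G(0))\ge1$. By Theorem~\ref{non1} we may assume that $1+p/2<q\le\omu$. Then $\beta>0$ and $q\le\mu$, so $\|u_t\|_{q,\Gamma}^q\le C(1+D)$. For $t\le1$ we have $\int_0^t(1+D)\le1+K(t)-K(0)\le K(t)$. If $L\ge2^{q+1}$, it follows that
$$G(t)\le2^{q-1}G(0)+Ct^{q-1}\int_0^t\|u_t\|_{q,\Gamma}^q\le\big(\tfrac14+Ct^{q-1}\big)K(t).$$
So $K\ge2G$ on an interval $I=[0,T_0]$, where $T_0\in(0,1]$ is independent of $u$ and $L$. By Lemma~\ref{virial}(i), \eqref{hypV} holds on $I$. Lemma~\ref{apriori}(ii) with $Y=K$ gives $L\le K(0)\le C$, which is false for large $L$.

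(ii) Let $V$ and $c$ be as in Lemma~\ref{virial}(ii). By \eqref{energy} and \eqref{FG}, there is $C_1>0$ such that $(K-2F)'\ge\frac12D-C_1S$. Set
$$Y=K-2F+C_2V,\qquad C_2=2C_1/c.$$
Since $|V|\le CS^\theta$, we have $Y\le CS$ and $K-2F\ge Y-CS^\theta$. So Lemma~\ref{virial}(ii) and Young's inequality give
\begin{equation}\label{VY}
V'\ge\tfrac c2S+\tfrac{q+2}2Y-C(1+D)^\theta.
\end{equation}
Consequently, for some $c_3>0$ and $C_3\ge1$,
$$Y'\ge\tfrac12D+\tfrac{q+2}2C_2Y-C(1+D)^\theta\ge\tfrac14D+c_3(Y-C_3).$$
If $Y(0)\ge C_3$, then $Y\ge C_3$ for all times. In that case $D\le4Y'$, \eqref{VY} implies \eqref{hypV}, and Lemma~\ref{apriori}(ii) on $[0,1]$ gives $Y(0)\le C_4$. So in any case $Y(0)\le\max\{C_3,C_4\}$.

On the other hand, if $L\ge3$, the assumption on $U_0$ gives $K-2F=G-A-F\ge\frac12S$ at $t=0$. Hence $Y(0)\ge\frac12S(0)-CS(0)^\theta$. As $S(0)\ge L$, this is a contradiction for large $L$.
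\end{proof}

\section{Global existence, blow--up and proofs of Theorems~\ref{main1}--\ref{main3}}\label{s6}

\subsection{Known results}
We need the local theory of \cite{V2}, in the form given in \cite[Theorems 6.1 and 6.2, and the remark following Theorem 6.1]{V3}.

\begin{theorem}[\bf Existence and continuation]\label{local}
For every $U_0\in\cH$ problem \eqref{P} has a maximal weak solution. Every maximal weak solution with $\Tm<\infty$ satisfies $\limsup_{t\to\Tm^-}\|U(t)\|_{\cH}=\infty$. If \eqref{uniq} holds, the solution is unique and this upper limit is a limit.
\end{theorem}

\subsection{Global existence}

\begin{theorem}\label{global}
If \eqref{GE} holds, every maximal weak solution of \eqref{P} is global.
\end{theorem}

\begin{proof}
Here constants may depend on $U_0$. It is enough to prove that $S(t)\le Ce^{Ct}$ on $[0,\Tm)$. Indeed, $\|u(t)\|_{H^0}\le\|u_0\|_{H^0}+\int_0^t\sqrt{2S}$, so $\|U\|_{\cH}$ is then bounded on bounded intervals and Theorem~\ref{local} applies.

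If $q\le\omu$, we use the known argument of \cite{GT,V2}. Since $S=1-K+2F+2G$, \eqref{energy} and \eqref{FG} give $S'\le CS$.

Now let $\omu<q\le1+\om/2$. Then $m>2$, $\alpha>0$ and $q\le2q-2\le m$. Although $u_0$ need not be in $L^m(\Omega)$, the function $u-u_0=\int_0^tu_t$ belongs to $W^{1,m}_{\rm loc}([0,\Tm);L^m(\Omega))$. Set $X=1+\|u-u_0\|_m^m$. Applying \eqref{trace} to $u-u_0$ with $r=q$, we get
$$G\le C\big(1+\|u-u_0\|_{q,\Gamma}^q\big)\le C\big(X+X^{1/2}(1+A)^{1/2}\big)\le\tfrac12A+C_1X.$$
Hence the function $\Psi=-K+2F+(C_1+1)X$ satisfies $\Psi\ge\frac12A+F+X\ge cS$. By Young's inequality and $\alpha\|u_t\|_m^m\le D$,
$$(C_1+1)|X'|\le C\|u-u_0\|_m^{m-1}\|u_t\|_m\le\tfrac12D+CX.$$
Together with \eqref{energy} and \eqref{FG}, this gives $\Psi'\le C(S+X)\le C\Psi$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{main2} and \ref{main3}]
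By Theorems~\ref{non1} and \ref{non2}, every maximal weak solution under consideration has $\Tm<\infty$. By \eqref{energy} we have $A\le F+G+\cE(U_0)$. So \eqref{norm} gives
$$\|U\|_{\cH}^2\le C\big(1+|\cE(U_0)|+F+G\big).$$
Now \eqref{BU}, with limits when \eqref{uniq} holds, follows from Theorem~\ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If \eqref{GE} holds, apply Theorem~\ref{global}. If it fails, the exponents are as in case (i) or (ii) of Theorem~\ref{main3}. The corresponding set of data is open, because $A,F,G$ are continuous on $\cH$. It remains to show that it is not empty.

In case (i) take $U_0=(nv,0)$ with $0\ne v\in C_c^\infty(\Omega)$. Then $G(U_0)=0$, $A(U_0)=O(n^2)$, and $F(U_0)$ is a positive multiple of $n^p$. Since $p>2$, any large $n$ will do.

In case (ii), since $\Gamma_1$ is nonempty and relatively open, there is $v\in C_c^\infty(\R^N)$ which vanishes on $\Gamma_0$ but not identically on $\Gamma_1$. Take $U_0=(W(nv),0)$, with $W$ given by Lemma~\ref{lift} for $\kappa=q$ and $\eps^2<\delta/(qL)$. Then $G(U_0)$ is a positive multiple of $n^q$. By \eqref{W1}, \eqref{W2} and $p<2q-2$,
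$$A(U_0)\le\frac{G(U_0)}{2L}+O(n^2),\qquad F(U_0)=O\big(n^{qp/(2q-2)}\big)=o(n^q).$$
Since $q>2$, we have $G(U_0)>L[1+A(U_0)+F(U_0)]$ for large $n$.
\end{proof}

\end{document}
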